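\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ram}{R}
\newcommand{\oram}{\widetilde{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newtheorem{primed}{Theorem}
\newenvironment{thmprime}[1]
  {\renewcommand{\theprimed}{\ref*{#1}$'$}\begin{primed}}
  {\end{primed}}

\title{Short proofs for restricted online Ramsey numbers\\ of matchings and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Painter secretly colors the edges of $K_n$ with $t$ colors, and Builder asks for the colors of edges one at a time.
Briggs and Cox proved that $O(n\log t)$ questions let Builder uncover a monochromatic matching as large as the Cockayne--Lorimer theorem promises.
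We give a simpler proof of their theorem, which also shows that fewer than $3n$ questions suffice for every $t$.
They also proved that, with three colors, $5n$ questions uncover a monochromatic tree on at least $n/2$ vertices.
We show that a greedy rule does this with fewer than $3n$ questions.
\end{abstract}

\section{Introduction}

Let $\mathcal G_1,\dots,\mathcal G_t$ be families of graphs, and call a copy of a member of $\mathcal G_i$ in color $i$ a \emph{target}.
The \emph{Ramsey number} $\ram(\mathcal G_1,\dots,\mathcal G_t)$ is the smallest $n$ for which no $t$-coloring of $E(K_n)$ avoids all targets.
For $n$ at least this large, the following game measures how hard a target is to find.
Painter holds a secret coloring $\chi\colon E(K_n)\to[t]$.
Builder may \emph{query} an edge to learn its color, after which the edge is \emph{exposed}, and she wins when the exposed edges contain a target.
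The \emph{restricted online Ramsey number} $\oram(\mathcal G_1,\dots,\mathcal G_t;n)$ is the number of queries that her best strategy needs in the worst case.
When all $t$ families equal $\mathcal G$, we write $\ram_t(\mathcal G)$ and $\oram_t(\mathcal G;n)$.

With an unlimited supply of vertices, this game goes back to Beck~\cite{B93} and to Kurek and Ruci\'nski~\cite{KR05}.
The version on $n$ vertices appears in~\cite{CFGH19}, and Gonzalez, He and Zheng~\cite{GHZ19} studied it for cliques.
Our targets are the matching $rK_2$ with $r$ edges and the family $\mathcal T_m$ of $m$-vertex trees, whose Ramsey numbers are classical.
Put $k(n)=\lceil n/2\rceil$, except that $k(n)=n/2+1$ when $n\equiv2\pmod 4$.

\begin{theorem}[Cockayne and Lorimer~\cite{CL75}]\label{thm:cl}
	For all $t\geq 2$ and $r_1,\dots,r_t\geq 1$,
	\[
		\ram(r_1K_2,\dots,r_tK_2)=1+\max_i r_i+\sum_i(r_i-1).
	\]
\end{theorem}

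\begin{theorem}[Gerencs\'er and Gy\'arf\'as~\cite{GG67}]\label{thm:gg}
	Every $3$-coloring of $E(K_n)$, $n\geq3$, has a monochromatic component with at least $k(n)$ vertices.
\end{theorem}

Briggs and Cox showed that linearly many queries are enough to find these targets.
Below, $\lg$ is the binary logarithm, with $\lg 0$ read as $0$.

\begin{theorem}[Briggs and Cox~\cite{BC20}]\label{thm:bc}
	For $t\geq 2$ and $n\geq\ram(r_1K_2,\dots,r_tK_2)$,
	\begin{equation}\label{eqn:bc}
		\oram(r_1K_2,\dots,r_tK_2;n)\leq\frac{2t-1+(t-3)\lg(t-2)}{t+1}\,n.
	\end{equation}
	Moreover, $\oram_3(\mathcal T_{k(n)};n)\leq 5(n-1)$ for every $n\geq 3$.
\end{theorem}

They asked whether the logarithmic factor in~\eqref{eqn:bc} is necessary.
Dvo\v{r}\'ak~\cite{D21} proved a lower bound showing that the coefficient in~\eqref{eqn:bc} is optimal for $t=2$ and $t=3$, and left the case of large $t$ open.
We give a simpler proof of~\eqref{eqn:bc}, in which the logarithm never arises.

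\begin{thmprime}{thm:cl}\label{thm:matching}
	For all $t\geq 2$, $r_1,\dots,r_t\geq 1$ and $n\geq\ram(r_1K_2,\dots,r_tK_2)$,
	\[
		\oram(r_1K_2,\dots,r_tK_2;n)\leq\frac{3t-3}{t+1}\,n.
	\]
	For $t\in\{3,4\}$, the numerator may be replaced by $3t-4$.
\end{thmprime}

This implies~\eqref{eqn:bc} for every $t$.
Indeed, for $t=2,3,4$ both results give $n$, $\frac54n$ and $\frac85n$, respectively.
For $t\geq5$ ours is strictly smaller, because $(t-3)\lg(t-2)>\frac32(t-3)\geq t-2$.

We keep the outline of~\cite{BC20}: Builder maintains disjoint properly colored pieces, queries an edge $xy$ outside them, and absorbs it into a piece which lacks its color.
The difference lies in the absorption, which accounts for most of the work there.
The pieces in~\cite{BC20} are trees, and Builder runs an iterative search through a tree for a place where $xy$ fits.
The cost of that search depends on the tree, so it has to be tracked and then optimized over the possible numbers of edges and colors.
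Here there is no search.
Each piece has a distinguished vertex $v$, and Builder just queries $vx$ and $vy$.
This is possible because we allow a piece to contain cycles, and store with it one alternative set of edges.

For trees the simplification is greater still, as a greedy rule handles any number of colors.

\begin{thmprime}{thm:gg}\label{thm:tree}
	If $t,m\geq2$ and $n\geq\ram_t(\mathcal T_m)$, then $\oram_t(\mathcal T_m;n)\leq t(n-2)+1$.
	In particular, $\oram_3(\mathcal T_{k(n)};n)\leq 3n-5$ for every $n\geq3$.
\end{thmprime}

Both proofs are self-contained.
We include a proof of Theorem~\ref{thm:gg}, and from Theorem~\ref{thm:cl} we need only the easy inequality ``$\geq$''.
(If $r_1$ is largest, take parts of sizes $2r_1-1,r_2-1,\dots,r_t-1$, and color each edge with the largest index of a part that it meets.)

Section~\ref{sec:matching} contains the proof of Theorem~\ref{thm:matching}, and Section~\ref{sec:tree} that of Theorem~\ref{thm:tree}.
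Section~\ref{sec:remarks} discusses what remains open.

\section{Monochromatic matchings}\label{sec:matching}

\paragraph{Builder's strategy.}
We first describe the pieces and explain why enough of them win the game.
For a subgraph $T$ of $K_n$, let $\chi(T)$ be the set of colors on its edges.
Call $T$ \emph{lean} if its edges are exposed, no two of its edges of the same color share a vertex, and $|V(T)|=e(T)+1$.
A lean graph may have cycles and isolated vertices; a single vertex is lean.
The following count is the one that Briggs and Cox apply to forests.

\begin{lemma}\label{lem:count}
	Let $T_1,\dots,T_p$ be vertex-disjoint lean graphs having a color in common.
	If their union contains no $r_iK_2$ in color $i$ for any $i$, then it has at most $\max_i r_i-1+\sum_i(r_i-1)$ vertices.
\end{lemma}

\begin{proof}
	Each color class of the union is a matching, so there are at most $\sum_i(r_i-1)$ edges.
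	The common color shows that $p\leq\max_i r_i-1$.
	The number of vertices is the number of edges plus $p$.
\end{proof}

Builder wants to attach an edge to a piece at a vertex $v$, whatever color that edge turns out to have.
So she must be able to give up any one edge at $v$.
The next definition offers two ways to do so: drop a leaf, or switch to a spare graph.

\begin{defn}\label{defn:flexible}
	A lean graph $T$ is \emph{flexible}, with \emph{hub} $v$ and \emph{spare} $S$, if $S$ is a lean graph with $v\in V(S)\subseteq V(T)$ and $\chi(S)\subseteq\chi(T)$, and every edge $vu$ of $T$ at the hub satisfies one of the following:
	\begin{itemize}
		\item[\textup{(a)}] $vu$ is also an edge of $S$, and $u$ has degree one in both $S$ and $T$;
		\item[\textup{(b)}] $S$ has no edge of color $\chi(vu)$ at $v$, and $\chi(S)\cup\{\chi(vu)\}=\chi(T)$.
	\end{itemize}
	An edge satisfying \textup{(a)} is called a \emph{spoke}.
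\end{defn}

For example, a lean star is flexible: it is its own spare, and its center is the hub.
Flexible graphs can be given a new color at constant cost.

\begin{lemma}\label{lem:grow}
	Let $T$ be flexible, and let $xy$ be an exposed edge with $x,y\notin V(T)$ and $\chi(xy)\notin\chi(T)$.
	With two queries, Builder can find a flexible graph $T^*$ such that $V(T^*)\subseteq V(T)\cup\{x,y\}$ and $\chi(T^*)$ consists of $\chi(T)$ and one more color.

	One query is enough if $T^*$ need only be lean, or if $T$ is a single edge.
\end{lemma}

\begin{proof}
	Let $v$ and $S$ be the hub and the spare of $T$, and put $c=\chi(xy)$.
	For $\gamma\in\chi(T)$, define
	\[
		T_\gamma=\begin{cases}
			T & \text{if $T$ has no edge of color $\gamma$ at $v$,}\\
			T-u & \text{if $\gamma$ is the color of a spoke $vu$,}\\
			S & \text{otherwise.}
		\end{cases}
	\]
	By Definition~\ref{defn:flexible}, $T_\gamma$ is lean, $v\in V(T_\gamma)\subseteq V(T)$, and
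	\begin{equation}\label{eqn:room}
		T_\gamma\text{ has no edge of color $\gamma$ at $v$,}\qquad\chi(T_\gamma)\cup\{\gamma\}=\chi(T).
	\end{equation}
	Builder queries $vx$ and $vy$.
	Write $\alpha=\chi(vx)$ and $\beta=\chi(vy)$; the roles of $x$ and $y$ are symmetric.

	\medskip\noindent\emph{Case 1: one of the two colors, say $\alpha$, is not in $\chi(T)$.}
	Take
	\[
		T^*=T+vx,\qquad\text{with hub $v$ and spare }S+vx.
	\]
	Both graphs are lean, since $\alpha$ is new to both.
	The edge $vx$ is a spoke, and each old edge at $v$ still satisfies (a) or (b).

	\medskip
	In the remaining cases $\alpha,\beta\in\chi(T)$, so both differ from $c$.

	\medskip\noindent\emph{Case 2: $\alpha=\beta$, or neither is the color of a spoke.}
	Then $T_\alpha$ and $T_\beta$ are equal or both belong to $\{S,T\}$, so by symmetry we may assume $V(T_\alpha)\subseteq V(T_\beta)$.
	Take
	\[
		T^*=T_\beta+vy+yx,\qquad\text{with hub $x$ and spare }S^*=T_\alpha+vx.
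	\]
	We have $x\in V(S^*)\subseteq V(T^*)$.
	By~\eqref{eqn:room}, both graphs are lean, $\chi(S^*)=\chi(T)$ and $\chi(T^*)=\chi(T)\cup\{c\}$.
	Hence $xy$, the only edge of $T^*$ at the hub, satisfies (b).

	\medskip\noindent\emph{Case 3: $\alpha\neq\beta$, and one of them, say $\beta$, is the color of a spoke $vu$.}
	By (a), in all three possibilities for $T_\alpha$ the edge $vu$ is present and $u$ has degree one.
	Delete this edge, keeping $u$ as an isolated vertex, and add the triangle $vxy$:
	\[
		T^*=T_\alpha-vu+vx+vy+xy,\qquad\text{with hub $u$ and spare }T^*.
	\]
	The triangle has three distinct colors, and $T_\alpha-vu$ has neither $\alpha$ nor $\beta$ at $v$.
	As $T^*$ has two more vertices and two more edges than $T_\alpha$, it is lean.
	It is flexible because no edge meets its hub, and $\chi(T^*)=\chi(T)\cup\{c\}$ by~\eqref{eqn:room}.

	\medskip
	If $T^*$ need only be lean, Builder queries just $vx$.
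	She takes $T^*=T+vx$ if $\alpha\notin\chi(T)$, and $T^*=T_\alpha+vx+xy$ otherwise.
	When $T$ is a single edge, regarded as a star, this $T^*$ is a star with two edges, and so is flexible anyway.
\end{proof}

The full strategy consists of applying Lemma~\ref{lem:grow} until Builder wins.

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
	Builder keeps a collection of vertex-disjoint lean graphs, called \emph{pieces}, which is initially empty.
	The pieces will have a color in common, and each will be flexible unless it uses all $t$ colors.
	Since $n\geq 1+\max_i r_i+\sum_i(r_i-1)$, Lemma~\ref{lem:count} shows that, as long as she has not won, there are two vertices $x,y$ outside all pieces.
	She queries $xy$ and does one of the following.
	\begin{itemize}
		\item If every piece contains the color $\chi(xy)$, she makes $xy$ a new piece.
		\item Otherwise some piece $T$ lacks this color, and is therefore flexible.
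			She replaces it by the graph $T^*$ of Lemma~\ref{lem:grow}, using only one query if $T$ is a single edge or $|\chi(T)|=t-1$.
			Vertices of $T$ not in $T^*$ become available again.
	\end{itemize}
	No piece ever loses a color, so both steps preserve the stated properties.
	Each step increases $\sum_T|\chi(T)|$ by one.
	This sum is at most $n$, so Builder eventually wins.

	Charge the queries of each step to the piece that it creates or extends, and consider a final piece with $k$ colors.
	It has at least $k$ edges, and hence at least $k+1$ vertices.
	It was created with one query and then extended $k-1$ times.
	Counting the query of $xy$, an extension costs at most three queries, and at most two if it supplies the second or the $t$th color.
	The charge per vertex of the piece is therefore at most
	\[
		\frac12\quad\text{if }k=1,\qquad\quad
		\frac{3k-3}{k+1}\quad\text{if }k\geq2,\qquad\quad
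		\frac{3t-4}{t+1}\quad\text{if }k=t\geq3.
	\]
	All of these are at most $\frac{3t-3}{t+1}$.
	For $t=3$ the bounds for $k=1,2,3$ are $\frac12,1,\frac54$, and for $t=4$ the bounds for $k=1,2,3,4$ are $\frac12,1,\frac32,\frac85$.
	Since the pieces have at most $n$ vertices in total, the theorem follows.
\end{proof}

\section{Monochromatic trees}\label{sec:tree}

\paragraph{Builder's strategy.}
Call two vertices \emph{linked} if a monochromatic path of exposed edges joins them.
As in~\cite{BC20}, Builder aims to link every pair.
The two-color strategy of Micek and Pegden, presented in~\cite{BC20}, queries unlinked pairs in a particular order.
We observe that any order works, for any number of colors.

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
	While some pair of distinct vertices is not linked, Builder queries such a pair.
	No query closes a monochromatic cycle, so the exposed edges of each color form a forest.
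	Just before the last query, none of these forests is a spanning tree, so each has at most $n-2$ edges.
	Thus she makes at most $t(n-2)+1$ queries.

	Now give each pair a color in which it is linked.
	Since $n\geq\ram_t(\mathcal T_m)$, this auxiliary coloring of $E(K_n)$ has a monochromatic tree on $m$ vertices.
	The ends of each edge of that tree are joined by an exposed path of the same color.
	So its vertices lie in one exposed monochromatic component, and Builder has won.
	The statement for three colors now follows from Theorem~\ref{thm:gg}.
\end{proof}

It remains to prove Theorem~\ref{thm:gg}.
We use the standard four-part argument; see~\cite{G11} for a survey of the area.

\begin{proof}[Proof of Theorem~\ref{thm:gg}]
	Write $V=V(K_n)$ and regard components as vertex sets.
	We may assume that every monochromatic component has at most $n/2$ vertices.
	It is then enough to show that one has exactly $n/2$ vertices and that $4\mid n$.

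	Let $A$ be a largest monochromatic component, say red.
	Take an edge leaving $A$, say green, and let $B$ be its green component.
	Then $A\cap B$ and $B\setminus A$ are nonempty.
	So is $A\setminus B$, because $|A|\geq|B|$, and so is $W=V\setminus(A\cup B)$, because $|A\cup B|<|A|+|B|\leq n$.

	Edges between $A\setminus B$ and $B\setminus A$, and edges between $A\cap B$ and $W$, leave both $A$ and $B$, so they are blue.
	Thus $D=A\triangle B$ and $V\setminus D$ are each connected in blue, which forces them to be blue components of size $n/2$.
	Edges between $A\setminus B$ and $W$ leave both $A$ and $D$, so they are green.
	Thus $V\setminus B$ is connected in green, which forces $|B|=n/2$ and hence $|A|=n/2$.
	Finally, $n/2=|D|=n-2|A\cap B|$, so $n=4|A\cap B|$.
\end{proof}

\section{Remarks}\label{sec:remarks}

Dvo\v{r}\'ak's lower bound~\cite{D21} states that $\oram(r_1K_2,\dots,r_tK_2;n)\geq3\bigl(\sum_ir_i-t+1\bigr)-n$ whenever $n\geq\ram(r_1K_2,\dots,r_tK_2)$.
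At $n=\ram_t(rK_2)=(t+1)(r-1)+2$, it combines with Theorem~\ref{thm:matching} to give
\[
	\frac{2t-1}{t+1}\,n-3\leq\oram_t(rK_2;n)\leq\frac{3t-3}{t+1}\,n.
\]
So $\oram_t(rK_2;n)$ is not of order $n\log t$, which answers the question of Briggs and Cox.
For $t=4$, they remark that a closer analysis of their strategy gives $\frac75n$ in place of the $\frac85n$ in~\eqref{eqn:bc}; we have not tried to recover that refinement.

\begin{question}
	For fixed $t\geq5$ and $n=\ram_t(rK_2)$, is $\oram_t(rK_2;n)=\bigl(\frac{2t-1}{t+1}+o(1)\bigr)n$ as $r\to\infty$?
\end{question}

As for trees, a theorem of Gy\'arf\'as (see~\cite{G11}) provides a monochromatic component with at least $n/(t-1)$ vertices in every $t$-coloring of $E(K_n)$.
By Theorem~\ref{thm:tree}, Builder can expose a tree of this order with fewer than $tn$ queries.
This confirms the bound $O_t(n)$ suggested in~\cite{BC20}.
Our rule makes no use of Builder's freedom to choose among the unlinked pairs, so there may be room to do better.

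\begin{question}
	Is there an $\epsilon>0$ such that $\oram_3(\mathcal T_{k(n)};n)\leq(3-\epsilon)n$ for all large $n$?
\end{question}

\begin{thebibliography}{9}

\bibitem{B93}
J.~Beck.
\newblock Achievement games and the probabilistic method.
\newblock In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, volume~1, pages 51--78. J\'anos Bolyai Math.\ Soc., 1993.

\bibitem{BC20}
J.~Briggs and C.~Cox.
\newblock Restricted online Ramsey numbers of matchings and trees.
\newblock \emph{Electron.\ J.\ Combin.}, 27(3):P3.49, 2020. arXiv:1904.00246.

\bibitem{CL75}
E.~J. Cockayne and P.~J. Lorimer.
\newblock The Ramsey number for stripes.
\newblock \emph{J.\ Austral.\ Math.\ Soc.}, 19:252--256, 1975.

\bibitem{CFGH19}
D.~Conlon, J.~Fox, A.~Grinshpun, and X.~He.
\newblock Online Ramsey numbers and the subgraph query problem.
\newblock In \emph{Building Bridges II}, pages 159--194. Springer, 2019.

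\bibitem{D21}
V.~Dvo\v{r}\'ak.
\newblock A note on restricted online Ramsey numbers of matchings.
\newblock \emph{Electron.\ J.\ Combin.}, 28(3), 2021. arXiv:2010.04113.

\bibitem{GG67}
L.~Gerencs\'er and A.~Gy\'arf\'as.
\newblock On Ramsey-type problems.
\newblock \emph{Ann.\ Univ.\ Sci.\ Budapest.\ E\"otv\"os Sect.\ Math.}, 10:167--170, 1967.

\bibitem{GHZ19}
D.~Gonzalez, X.~He, and H.~Zheng.
\newblock An upper bound for the restricted online Ramsey number.
\newblock \emph{Discrete Math.}, 342(9):2564--2569, 2019.

\bibitem{G11}
A.~Gy\'arf\'as.
\newblock Large monochromatic components in edge colorings of graphs: a survey.
\newblock In \emph{Ramsey Theory: Yesterday, Today, and Tomorrow}, Progr.\ Math.\ 285, pages 77--96. Birkh\"auser, 2011.

\bibitem{KR05}
A.~Kurek and A.~Ruci\'nski.
\newblock Two variants of the size Ramsey number.
\newblock \emph{Discuss.\ Math.\ Graph Theory}, 25(1--2):141--149, 2005.

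\end{thebibliography}

\end{document}
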